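\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{Cov}

\title[Weak consensus without convergence]{The Deffuant model on trees: \\ weak consensus without convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Deffuant model, neighboring vertices of a graph meet at random times and move their opinions toward each other, unless these opinions differ by more than a threshold $\theta$. H\"aggstr\"om and Hirscher asked whether the model admits \emph{strictly weak consensus}, in which all differences between neighbors tend to zero but the opinions themselves fail to converge.
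We show that it does. The graph is an explicit tree of maximal degree three, the initial opinions are i.i.d.\ with a law arbitrarily close to the uniform law on $[0,1]$, and $\theta$ is arbitrarily close to $1$. On a periodic tree, the same opinions converge almost surely to a constant that is not their mean.
The proofs rest on an estimate that holds on every nonamenable graph of bounded degree: for $\theta$ close to $1$, the probability that two given neighbors refuse to interact decays exponentially in time. In this regime, uniform initial opinions reach strong consensus on every such graph.
\end{abstract}

\maketitle

\section{Introduction}

People tend to compromise with those whose views are near their own, and to ignore the rest. Deffuant, Neau, Amblard and Weisbuch \cite{DNAW} modeled this by adding a confidence threshold to pairwise averaging: two neighbors who meet move toward each other only if their opinions are within $\theta$. Every interaction preserves the sum of the opinions. It is therefore natural to expect that if the threshold eventually stops interfering, then a large population will learn the mean of its initial opinions.

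Without a threshold, this is what happens. Elboim, Peres and Peretz \cite{EPP} proved that for the edge-averaging process on any infinite connected graph of bounded degree, bounded i.i.d.\ opinions converge almost surely to their mean. With a threshold, one distinguishes between \emph{weak consensus}, where neighbors eventually agree, and \emph{strong consensus}, where all opinions converge to the mean. H\"aggstr\"om and Hirscher \cite[Definition 1]{HH} asked whether there are a graph and an initial law for which weak consensus holds although some opinions do not converge.

\bigskip

We answer this question affirmatively. In our example, the refusals to interact die out exponentially fast, but they leave a lasting trace. On a tree, they can shift a small amount of opinion from each level to the level above it. Since the levels grow exponentially, a typical vertex receives more than it gives. The size of the gain depends on the local shape of the tree. By varying that shape with the depth, we make every opinion oscillate forever.

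\subsection{The model}
Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$. Fix a convergence parameter $\alpha\in(0,1/2]$ and a threshold $\theta=1-\eps\in(0,1)$. The initial opinions $\{f_0(v)\}_{v\in V}$ are i.i.d.\ with values in $[0,1]$ and mean $\mu$. The edges carry independent Poisson clocks of rate one. An edge $uv$ is \emph{blocked} at time $t$ if $|f_t(u)-f_t(v)|>\theta$, and \emph{open} otherwise. A ring on a blocked edge has no effect. A ring on an open edge $uv$ at time $t$ sets
\begin{equation}\label{eq:update}
f_t(u)=(1-\alpha)f_{t-}(u)+\alpha f_{t-}(v),\qquad f_t(v)=(1-\alpha)f_{t-}(v)+\alpha f_{t-}(u).
\end{equation}

We use the terminology of \cite{HH}. There is \emph{no consensus} if some edge is blocked at all large times. There is \emph{weak consensus} if $f_t(u)-f_t(v)\to0$ for every edge $uv$, and \emph{strong consensus} if $f_t(v)\to\mu$ for every vertex $v$. Weak consensus is \emph{strictly weak} if $f_t(v)$ fails to converge for some $v$.

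\subsection{Consensus without convergence}
For $I\subset\NN=\{0,1,2,\dots\}$, let $T_I$ be the rooted tree in which a vertex at depth $i$ has one child if $i\in I$ and $i\equiv2\pmod 3$, and has two children otherwise. Thus $T_\emptyset$ is the binary tree, while in $T_\NN$ the numbers of children follow the pattern $2,2,1,2,2,1,\dots$ Let
$$I_*:=\NN\cap\bigcup_{k\ge1}\big[(2k)!\,,\,(2k+1)!\big),$$
so that $T_{I_*}$ alternates between these two shapes. Our initial law is the following perturbation of the uniform law:
\begin{equation}\label{eq:nu}
\nu_{p,\eps}:=(1-3p)\,\mathrm{Uniform}[0,1]+p\,\big(\delta_0+\delta_1+\delta_{1-(1+\alpha)\eps}\big).
\end{equation}

\begin{thm}\label{thm:main}
There is $p_0>0$ with the following property. Let $\alpha\in(0,1/2]$ and $p\in(0,p_0)$, and let $\eps>0$ be small enough, depending on $\alpha$ and $p$. Consider the Deffuant model on $T_{I_*}$ with threshold $1-\eps$ and initial law $\nu_{p,\eps}$. Then there is a constant $b>0$ such that almost surely weak consensus holds and
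$$\liminf_{t\to\infty}f_t(v)\le\mu<\mu+b\le\limsup_{t\to\infty}f_t(v)\qquad\text{for every }v.$$
In particular, the consensus is strictly weak.
\end{thm}

The same mechanism gives two further kinds of behavior. The first is agreement on a wrong value. The second falls under none of the three scenarios above.

\begin{thm}\label{thm:other}
Let $\alpha,p,\eps$, the initial law and $b$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] On $T_\NN$, almost surely $f_t(v)\to\mu+b$ for every $v$.
\item[(b)] On the tree formed by joining the roots of $T_\emptyset$ and $T_\NN$ by an edge, almost surely every edge is open at all large times. However, there is an edge $uv$ for which $\lim_{t\to\infty}\EE[f_t(u)-f_t(v)]$ exists and is not zero.
\end{enumerate}
\end{thm}

\subsection{Nonamenable graphs}
To prove these theorems we must control the nonlinear dynamics for all time. We do this on any \emph{nonamenable} graph, that is, whenever there is $\lambda>0$ such that
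\begin{equation}\label{eq:gap}
\mathcal E(g):=\sum_{uv\in E}\big(g(u)-g(v)\big)^2\ge\lambda\sum_{v\in V}g(v)^2\qquad\text{for all finitely supported }g.
\end{equation}
No symmetry of the graph is assumed.

\begin{thm}\label{thm:blocked}
For all $\alpha,\Delta,\lambda$ and $a\in[0,1)$, there are $\eps_0,c,C>0$ such that the following holds. Suppose that $G$ satisfies \eqref{eq:gap}, that $\EE|2f_0(v)-1|\le a$, and that $\eps\le\eps_0$. Then for every edge $e$ and every $t\ge0$,
$$\PP(e\text{ is blocked at time }t)\le Ce^{-ct}.$$
Moreover, almost surely every edge is open at all large times.
\end{thm}

The next result shows that our examples need some asymmetry both in the initial law and in the graph.

\begin{thm}\label{thm:strong}
In the setting of Theorem~\ref{thm:blocked}, suppose that $f_0(v)$ and $1-f_0(v)$ have the same law, or that $G$ is a Cayley graph. Then $\EE|f_t(v)-\mu|\le Ce^{-ct}$ for all $v$ and $t$, and strong consensus holds almost surely.
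\end{thm}

In particular, on every nonamenable graph of bounded degree, uniform initial opinions reach strong consensus for all $\theta$ in some interval $(\theta_0,1)$.

\subsection{Other related work}
For uniform opinions on $\mathbb Z$, Lanchier \cite{Lan} proved that the transition from no consensus to consensus occurs at $\theta=1/2$, and H\"aggstr\"om \cite{Hag} gave a second proof. H\"aggstr\"om and Hirscher \cite{HH} found the critical value on $\mathbb Z$ for all bounded i.i.d.\ initial laws, with strong consensus above it. For uniform opinions and $\theta>3/4$, they also proved weak consensus on $\mathbb Z^d$ and on amenable transitive graphs. That argument uses invariance to show that the expected energy at a vertex decreases, a tool that is not available on our trees. Lanchier and Li \cite{LL} bounded the probability of consensus on finite graphs.

The closest earlier result to Theorem~\ref{thm:main} is due to Gantert, Heydenreich and Hirscher \cite{GHH}. For the compass model on $\mathbb Z$, where opinions lie on a circle and there is no threshold, they proved weak consensus in mean and the absence of strong consensus. That phenomenon comes from the topology of the circle. To our knowledge, the question for the Deffuant model itself has remained open. The use of rapidly growing alternating blocks to prevent convergence appears in \cite[Claim 6.7]{EPPdeg}, where the blocks are built into deterministic initial opinions. Here the opinions are i.i.d., and the dynamics creates the bias.

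Our method comes from the linear theory. Duality with a fragmentation process was used in \cite{Hag,AL,GV}. The key idea of \cite{EPP} is to bound from below the energy dissipated by the fragmentation, convert this into the decay of an exponential functional, and then apply Hoeffding's inequality given the clocks; see \cite{Zuo} for further applications. With a threshold, the dual weights depend on the opinions, so the last step fails. We instead run the fragmentation inside the exponential moment, where a blocked ring is a small error that the dissipated energy can absorb. An induction with a similar flavor, over sums of opinions on arbitrary sets, appears in \cite{Tea}.

\section{Fragmentation}\label{sec:frag}

In this section and the next, $G$ satisfies \eqref{eq:gap}. We write $\langle g,h\rangle=\sum_vg(v)h(v)$.

For an edge $e$, let $A_e$ be the symmetric stochastic matrix that performs the update \eqref{eq:update} on $e$. Let $M_{s,t}$ be the product of the matrices $A_e$ over \emph{all} rings in $(s,t]$, blocked or not, with later rings on the left. It depends only on the clocks in $(s,t]$, and its rows are finitely supported probability vectors. By time reversal, the row $M_{s,t}(o,\cdot)$ has the law of $m_{t-s}$. Here $(m_t)$ is the \emph{fragmentation process}, which starts at $m_0=\one_{\{o\}}$ and jumps from $m$ to $A_em$ when $e$ rings.

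The Deffuant model departs from this linear evolution only at blocked rings, so
\begin{equation}\label{eq:duality}
f_t(o)=M_{s,t}f_s(o)+\sum_{(e,r)}M_{r,t}\big(f_{r-}-A_ef_{r-}\big)(o),
\end{equation}
where the sum is over the blocked rings $(e,r)$ with $s<r\le t$.

Let $\mathcal Lg(v):=\sum_{w\sim v}(g(w)-g(v))$ and $P_t:=e^{\alpha t\mathcal L}$. This is the semigroup of the random walk $(X_t)$ that crosses each incident edge at rate $\alpha$, and $\EE M_{s,t}=P_{t-s}$. Put $\bar f_t:=\EE f_t$ and
$$\beta_t(v,w):=\EE\big[(f_t(v)-f_t(w))\one\{vw\text{ is blocked at time }t\}\big],\qquad B_t(v):=\alpha\sum_{w\sim v}\beta_t(v,w).$$
Then $\partial_t\bar f_t=\alpha\mathcal L\bar f_t+B_t$, and hence
\begin{equation}\label{eq:mean}
\bar f_t=\mu+\int_0^tP_{t-s}B_s\,ds.
\end{equation}

\begin{lem}\label{lem:local}
Outside an event of probability at most $(\Delta t)^R/R!$, the opinion $f_t(v)$ is determined by the initial opinions and clocks in the ball of radius $R$ around $v$, whatever happens outside this ball. Moreover,
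$$\sum_{w\in V}\big|\cov(f_t(v),f_t(w))\big|\le 9\Delta^2e^{\Delta^3t}.$$
\end{lem}

\begin{proof}
Influence from outside the ball requires a walk of $R$ steps from $v$ whose edges ring at decreasing times in $(0,t]$. The expected number of such sequences of rings is at most $(\Delta t)^R/R!$. If $v$ and $w$ are at distance $2R+1$ or $2R+2$, then their balls are disjoint, so the covariance is at most $4(\Delta t)^R/R!$ in absolute value. There are at most $2\Delta^{2R+2}$ such vertices $w$. Now sum over $R\ge0$ and add the term $w=v$.
\end{proof}

As in \cite{EPP}, let $Q_t:=\sum_vm_t(v)^2$. A ring on $uv$ lowers $Q_t$ by $2\alpha(1-\alpha)(m_{t-}(u)-m_{t-}(v))^2$. By \eqref{eq:gap}, the drift of $Q_t$ is at most $-\alpha\lambda Q_t$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:Q}
\EE Q_t\le e^{-\alpha\lambda t}\qquad\text{and}\qquad P_t(o,v)\le e^{-\alpha\lambda t/2}.
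\end{equation}

We now come to the main estimate. Let $\xi_t(v):=|2f_t(v)-1|\in[0,1]$. We use two properties of $\xi$. By convexity, a ring on an open edge $e$ replaces $\xi$ by a function that is at most $A_e\xi$. At both endpoints of a blocked edge, $\xi$ lies in $(1-2\eps,1]$.

Given $a<1$, define
$$\gamma:=\frac{1-a}3,\quad\rho_0:=\frac1{4\gamma^2},\quad Y:=\rho_0+\frac1\gamma,\quad\kappa:=\frac{\alpha\lambda}{2(1+Y)},\quad\eps_0:=\frac{\gamma\kappa}{3\Delta\rho_0}.$$
Since $\rho_0>1$ and $\lambda\le\Delta$, we have $2\eps_0\le\gamma$. For $\eps\le\eps_0$, let
$$\rho_t:=\rho_0e^{-\kappa t},\qquad a_t:=a+3\eps\Delta\int_0^t\rho_s\,ds\le a+\gamma,$$
and set
$$\Phi(x):=e^x-1-x,\qquad F_t(x):=a_tx+\rho_t\Phi(\gamma x).$$
The function $F_t$ is the log-moment generating function of a shifted Poisson variable with mean $a_t$, jumps of size $\gamma$ and intensity $\rho_t$.

\begin{prop}\label{prop:laplace}
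Suppose that $\EE\xi_0(v)\le a$ and $\eps\le\eps_0$. Then for every $t\ge0$ and every finitely supported $m\colon V\to[0,\infty)$,
$$Z_t(m):=\EE\exp\langle m,\xi_t\rangle\le\exp\Big(\sum_{v}F_t(m(v))\Big)=:U_t(m).$$
\end{prop}

The following claim turns bounds of this form into bounds on the probability of blocking.

\begin{claim}\label{claim:tail}
Let $x_0\ge0$, and let $\xi$ be a random variable with $\log\EE e^{x\xi}\le F_t(x_0+x)-F_t(x_0)$ for all $x\ge0$. Then $\PP(\xi>1-2\eps)\le3\rho_te^{\gamma x_0}$.
\end{claim}

\begin{proof}
Let $y:=\rho_te^{\gamma x_0}$. We may assume that $y<1$, and we choose $x$ with $e^{\gamma x}=1/y$. Then
$$F_t(x_0+x)-F_t(x_0)\le a_tx+y(e^{\gamma x}-1)\le a_tx+1.$$
Since $1-2\eps-a_t\ge\gamma$, Markov's inequality bounds the probability by $e^{1-\gamma x}\le3y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
By Lemma~\ref{lem:local}, it suffices to treat the modified process in which the opinions outside a finite set $W$ are held at $1/2$. The two properties of $\xi$ noted above remain valid, and $Z_t(m)$ is continuously differentiable in $t$. At time $0$, Hoeffding's lemma gives
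$$\log\EE e^{x\xi_0(v)}\le ax+x^2/8\le F_0(x)\qquad(x\ge0),$$
because $\Phi(\gamma x)\ge\gamma^2x^2/2$. Hence $Z_0\le U_0$ by independence.

Suppose that $Z_T(m)>U_T(m)$ for some $T$ and $m$. For small $\eta>0$, the supremum of $e^{-\eta t}Z_t(m)/U_t(m)$ over $t\le T$ and finitely supported $m\ge0$ then exceeds $1$. Deleting the mass of $m$ outside $W$ does not lower this ratio. Also, $Z_t(m)\le e^{\|m\|_1}$, while $F_t$ grows superlinearly, uniformly for $t\le T$. So the supremum is attained at a pair $(t,m)$, which we now fix. Necessarily $t>0$, and therefore
\begin{equation}\label{eq:touch}
\partial_t\log Z_t(m)>\partial_t\log U_t(m).
\end{equation}
Moreover, for all finitely supported $m'\ge0$,
\begin{equation}\label{eq:ratio}
Z_t(m')/Z_t(m)\le U_t(m')/U_t(m).
\end{equation}
We will derive a contradiction to \eqref{eq:touch}.

Put $y(v):=\rho_te^{\gamma m(v)}$. If $m(v)>0$, then maximality in the coordinate $m(v)$ gives
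$$a_t+\gamma\big(y(v)-\rho_t\big)=F_t'(m(v))=\partial_{m(v)}\log Z_t(m)\le1.$$
Thus $y(v)\le Y$ for every $v$. Let $\widetilde\PP$ be the probability measure with density $e^{\langle m,\xi_t\rangle}/Z_t(m)$. Applying \eqref{eq:ratio} with $m'=m+x\one_{\{w\}}$, and then Claim~\ref{claim:tail}, we get
\begin{equation}\label{eq:tilted}
\widetilde\PP\big(\xi_t(w)>1-2\eps\big)\le3y(w)\qquad\text{for all }w.
\end{equation}

Consider an edge $e=vw$ with $d:=m(v)-m(w)\ge0$. Since $A_e$ is symmetric, the contribution of $e$ to $\partial_t\log Z_t(m)$ is at most
\begin{equation}\label{eq:edge}
\begin{split}
\widetilde\EE\Big[\one_{\{e\text{ open}\}}\big(e^{\langle A_em-m,\xi_t\rangle}-1\big)\Big]
={}&\Big(\frac{Z_t(A_em)}{Z_t(m)}-1\Big)\\
&+\widetilde\EE\Big[\one_{\{e\text{ blocked}\}}\big(1-e^{-\alpha d(\xi_t(v)-\xi_t(w))}\big)\Big].
\end{split}
\end{equation}
We bound the two terms on the right separately.

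\smallskip
\noindent{\bf The fragmentation term.} By \eqref{eq:ratio}, the first term is at most $e^{-g_e}-1$, where
$$g_e:=\log\frac{U_t(m)}{U_t(A_em)}=y(v)\big(1-e^{-\alpha\gamma d}\big)\big(1-e^{-(1-\alpha)\gamma d}\big)\in[0,Y].$$
Let $z:=e^{\gamma m/2}-1$, a finitely supported function on $V$. As $1-e^{-x}$ is concave and increasing,
$$g_e\ge2\alpha\,y(v)\big(1-e^{-\gamma d/2}\big)^2=2\alpha\rho_t\big(z(v)-z(w)\big)^2.$$
Let $\Sigma:=\sum_v\Phi(\gamma m(v))$. Comparing derivatives shows that $\Phi(x)\le2(e^{x/2}-1)^2$ for $x\ge0$, so $\Sigma\le2\sum_vz(v)^2$. Using $1-e^{-g_e}\ge g_e/(1+Y)$ and \eqref{eq:gap}, we see that the first terms in \eqref{eq:edge} add up to at most
$$-\frac{2\alpha\rho_t}{1+Y}\,\mathcal E(z)\le-\frac{\alpha\lambda\rho_t}{1+Y}\,\Sigma=-2\kappa\rho_t\Sigma.$$

\smallskip
\noindent{\bf The blocking term.} On a blocked edge, $|\xi_t(v)-\xi_t(w)|\le2\eps$. By \eqref{eq:tilted} and the inequality $1-e^{-x}\le x$, the second term in \eqref{eq:edge} is at most $3\eps d\,y(w)$. Furthermore,
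$$\gamma d\,y(w)\le y(v)-y(w)\le y(v)-\rho_t=\rho_t\big(\Phi(\gamma m(v))+\gamma m(v)\big).$$
Each vertex plays the role of $v$ for at most $\Delta$ edges. Since $3\eps\Delta/\gamma\le\kappa$, the second terms add up to at most
$$\kappa\rho_t\Sigma+3\eps\Delta\rho_t\|m\|_1.$$

\smallskip
Combining the two bounds gives
$$\partial_t\log Z_t(m)\le-\kappa\rho_t\Sigma+3\eps\Delta\rho_t\|m\|_1=\partial_t\log U_t(m),$$
which contradicts \eqref{eq:touch}.
\end{proof}

\section{Proofs: nonamenable graphs}

We first record a way to pass from integer times to all times, taken from the proof of \cite[Theorem 1.4]{EPP}.

\begin{lem}\label{lem:BC}
Let $S$ be a finite set of vertices and let $H_k\subset[0,1]^S$ be Borel sets such that $\sum_k\PP(f_k|_S\in H_k)<\infty$. Then almost surely, for all large $k$, we have $f_t|_S\notin H_k$ for every $t\in[k-1,k]$.
\end{lem}

\begin{proof}
Stop at the first $t\in[k-1,k]$ with $f_t|_S\in H_k$, if there is one. With conditional probability at least $e^{-\Delta|S|}$, no edge touching $S$ rings in $(t,k]$. So the probability that such a $t$ exists is at most $e^{\Delta|S|}\PP(f_k|_S\in H_k)$, and the Borel--Cantelli lemma applies.
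\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocked}]
Let $w$ be an endpoint of $e$. By Proposition~\ref{prop:laplace} with $m=x\one_{\{w\}}$ and Claim~\ref{claim:tail} with $x_0=0$,
$$\PP(e\text{ is blocked at time }t)\le\PP\big(\xi_t(w)>1-2\eps\big)\le3\rho_0e^{-\kappa t}.$$
The almost sure statement follows from Lemma~\ref{lem:BC}.
\end{proof}

Once blocking has died out, the randomness of the opinions is averaged away by the fragmentation.

\begin{prop}\label{prop:linear}
In the setting of Theorem~\ref{thm:blocked}, let $s=s(t):=\alpha\lambda t/(4\Delta^3)\le t/2$. Then, after adjusting $c$ and $C$, for all $o$ and $t$ we have
$$\EE\big|f_t(o)-M_{s,t}\bar f_s(o)\big|\le Ce^{-ct}\qquad\text{and}\qquad\big|\bar f_t(o)-P_{t-s}\bar f_s(o)\big|\le Ce^{-ct}.$$
\end{prop}

\begin{proof}
In \eqref{eq:duality}, the function $f_{r-}-A_ef_{r-}$ is supported on the endpoints of $e$ and is bounded by $1$. The matrix $M_{r,t}$ is stochastic and independent of the process up to time $r$. Hence the sum in \eqref{eq:duality} has $L^1$ norm at most
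$$\Delta\int_s^t\sup_e\PP(e\text{ is blocked at time }r)\,dr\le Ce^{-\kappa s}.$$
Next, $M_{s,t}$ is independent of $f_s$. By Lemma~\ref{lem:local} and \eqref{eq:Q},
$$\EE\Big[\big(M_{s,t}(f_s-\bar f_s)(o)\big)^2\Big]\le9\Delta^2e^{\Delta^3s}\,\EE Q_{t-s}\le9\Delta^2e^{-\alpha\lambda t/4}.$$
This proves the first bound. The second follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
In both cases $\bar f_s\equiv\mu$. For a symmetric law, this is because $f\mapsto1-f$ commutes with the dynamics. On a Cayley graph with identity $o$, every generator $g$ satisfies $\beta_s(o,g)=\beta_s(g^{-1},o)=-\beta_s(o,g^{-1})$, so $B_s\equiv0$ in \eqref{eq:mean}. Proposition~\ref{prop:linear} now gives $\EE|f_t(v)-\mu|\le Ce^{-ct}$. Markov's inequality and Lemma~\ref{lem:BC} give almost sure convergence.
\end{proof}

\section{The bias of the periodic tree}\label{sec:bias}

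From now on the initial law is $\nu_{p,\eps}$ with $p<1/6$, so that $\EE\xi_0(v)\le3/4$. Let $\TT$ be the rootless version of $T_\NN$. Its vertices have types $k\in\mathbb Z/3\mathbb Z$. A vertex of type $k$ has one parent, of type $k-1$, and $r_k$ children, of type $k+1$, where $(r_0,r_1,r_2)=(2,2,1)$.

All the trees that we use, including $\TT$, have degrees $2$ and $3$, with no two adjacent vertices of degree $2$. If a finite connected set $S$ in such a tree contains $n$ vertices of degree $3$, then $|S|-1\le3n$, and exactly $n+2$ edges leave $S$. Hence at least $|S|/3$ edges leave any finite set $S$. Cheeger's inequality states that if at least $h|S|$ edges leave every finite set $S$, then \eqref{eq:gap} holds with $\lambda=h^2/(2\Delta)$; see \cite[Chapter 6]{LP}. So Theorem~\ref{thm:blocked} applies to all these trees, and for $\eps\le\eps_0$,
\begin{equation}\label{eq:dom}
|\beta_s(v,w)|\le Ce^{-cs},
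\end{equation}
where $\eps_0,c,C$ depend only on $\alpha$.

For a vertex $u$ of type $k$ in $\TT$ and a child $v$ of $u$, define
$$J_k:=\int_0^\infty\beta_s(u,v)\,ds.$$
By symmetry, this depends only on $k$. The type of the random walk on $\TT$ is a Markov chain that jumps from $k$ to $k+1$ at rate $\alpha r_k$ and to $k-1$ at rate $\alpha$. Its stationary law is $\pi=(4,5,7)/16$, since $r_k\pi_k-\pi_{k+1}=3/16$ for each $k$. Write $B_s^\TT(k)$ for the value of $B_s$ at a vertex of type $k$ in $\TT$. The constant in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:b}
b:=\int_0^\infty\sum_k\pi_kB^\TT_s(k)\,ds=\alpha\sum_k\pi_k(r_kJ_k-J_{k-1})=\frac{3\alpha}{16}(J_0+J_1+J_2).
\end{equation}

\begin{prop}\label{prop:bias}
As $p\to0$, we have
$$\lim_{\eps\to0}\,(J_0+J_1+J_2)=\frac{257}{10080}\,p^3+O(p^4),$$
with an absolute implied constant. Consequently, $b>0$ if $p<p_0$ and $\eps$ is small enough.
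\end{prop}

The proof has two steps. We first let $\eps\to0$, which leads to a process in which extreme opinions are never created. We then expand that process in powers of $p$.

In the \emph{limit process}, each vertex of $\TT$ is low, high or moderate. A low vertex stands for the opinion $0$. A high vertex carries a number $x\in[0,1+\alpha]$ and stands for the opinion $1-\eps x$. Initially, the vertices independently receive the labels $\mathsf L$ (low), $\mathsf H$ (high, with $x=0$) and $\mathsf W$ (high, with $x=1+\alpha$), each with probability $p$. They are moderate with probability $1-3p$. An edge is \emph{blocked} if one endpoint is low and the other is high with $x<1$. When an edge $e$ rings:
\begin{itemize}
\item if $e$ is blocked, or both endpoints are low, then nothing happens;
\item if both endpoints are high, then their numbers are updated by $A_e$;
\item in every other case, both endpoints become moderate.
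\end{itemize}
For $u,v$ as above, let $D$ be the total time during which $uv$ is blocked with $u$ high, minus the total time during which it is blocked with $v$ high.

\begin{lem}\label{lem:limit}
For fixed $p$, we have $J_k\to\EE D$ as $\eps\to0$.
\end{lem}

\begin{proof}
Couple the Deffuant models for all $\eps$ with the limit process, using the same clocks, labels and uniform variables. Fix $s$. Almost surely, only finitely many vertices and rings influence $u$ and $v$ up to time $s$. We claim that for small $\eps$, along these rings, the low and high vertices have exactly the opinions they stand for, while the moderate vertices have opinions in a compact subset of $(0,1)$ that does not depend on $\eps$.

This follows by induction on the rings. An edge with a moderate endpoint is open for small $\eps$. If that endpoint has an opinion in $[\eta,1-\eta]$, then after a ring both opinions lie in $[\alpha\eta,1-\alpha\eta]$. The opinions $0$ and $1-\eps x$ are blocked exactly when $x<1$. If they are not blocked, then a ring sends both into $[\alpha/2,1-\alpha]$. The remaining cases are immediate.

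It follows that $\beta_s(u,v)$ tends to the probability that $uv$ is blocked at time $s$ with $u$ high, minus the same probability with $v$ high. By \eqref{eq:dom}, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Let $\mathcal C$ be the connected component of initially non-moderate vertices that contains $u$ and $v$. If either of them starts moderate, then $D=0$. Since $3p<1/2$, the set $\mathcal C$ is finite. Moderate vertices stay moderate, so $D$ depends only on the labels in $\mathcal C$ and on the clocks. As long as $\mathcal C$ contains non-moderate vertices, one of them has a moderate neighbor, so their number drops at rate at least $1$. Thus $\EE[\,|D|\mid\text{labels}]\le|\mathcal C|$. There are at most $(3e)^j$ connected sets of size $j$ containing $u$, so components with at least four vertices contribute $O(p^4)$ to $\EE D$.

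Components without a label $\mathsf W$ contribute zero in total, because exchanging $\mathsf L$ and $\mathsf H$ in such a component reverses the sign of $D$. A component that lacks $\mathsf L$ or lacks $\mathsf H$ never has a blocked edge. What remains are the components $\{u,v,w\}$ that carry each label once. For each choice of $w$, each such labeling has probability $p^3+O(p^4)$.

Suppose that $w$ is adjacent to $u$, and put
$$\ell:=\deg u+\deg v-2,\qquad n:=\ell+\deg w-1.$$
Thus $\ell$ edges other than $uv$ touch $\{u,v\}$, and $n+1$ edges touch $\{u,v,w\}$. Blocking of $uv$ requires $u$ or $v$ to have the label $\mathsf L$. This leaves four labelings of $(w,u,v)$.

\smallskip
\noindent{\bf Case $(\mathsf H,\mathsf L,\mathsf W)$.} The number at $v$ never changes while $v$ is high, so $D=0$.

\smallskip
\noindent{\bf Case $(\mathsf W,\mathsf L,\mathsf H)$.} The edge $uv$ is blocked until one of the $\ell$ edges rings, the edge $uw$ included. So the mean of $D$ is $-1/\ell$.

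\smallskip
\noindent{\bf Case $(\mathsf W,\mathsf H,\mathsf L)$.} While $u$ and $w$ are both high, rings on $uw$ keep the number at $u$ at most $(1+\alpha)/2<1$. In this state, the blocking ends at rate $\ell-1$, and $w$ becomes moderate at rate $n-\ell$. Once $w$ is moderate, the blocking ends at rate $\ell$. So the mean of $D$ is
$$\tau:=\frac1{n-1}+\frac{n-\ell}{n-1}\cdot\frac1\ell=\frac{n}{\ell(n-1)}.$$

\smallskip
\noindent{\bf Case $(\mathsf H,\mathsf W,\mathsf L)$.} The edge $uv$ starts open, and it becomes blocked only if $uw$ is the first of the $n+1$ edges to ring. After that ring, the numbers at $u$ and $w$ are $1-\alpha^2$ and $\alpha(1+\alpha)$. Both are less than $1$, so the blocking then lasts as long as in the previous case. The mean of $D$ is $\tau/(n+1)$.

\smallskip
The four cases add up to
$$-\frac1\ell+\tau+\frac{\tau}{n+1}=\frac{\psi(n)}{\ell},\qquad\text{where}\quad\psi(n):=\frac{2n+1}{n^2-1}.$$
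If $w$ is adjacent to $v$ instead, then we get the same expression with the opposite sign.

Vertices of types $0$ and $1$ have degree $3$, and vertices of type $2$ have degree $2$. Summing over $w$ gives the following coefficients of $p^3$ in $\EE D$.
$$
\begin{array}{c|c|c|c|c}
\text{type of }u&\ \ell\ &\text{values of }n\text{ for }w\sim u&\text{values of }n\text{ for }w\sim v&\text{coefficient}\\ \hline
0&4&5,\ 6&5,\ 5&(\psi(6)-\psi(5))/4\\
1&3&5,\ 4&5&\psi(4)/3\\
2&3&5&5,\ 5&-\psi(5)/3
\end{array}
$$
Since $\psi(4)=3/5$, $\psi(5)=11/24$ and $\psi(6)=13/35$, their sum is
$$\frac15-\frac{77}{288}+\frac{13}{140}=\frac{257}{10080}.$$
The proposition now follows from Lemma~\ref{lem:limit} and \eqref{eq:b}.
\end{proof}

\section{Proofs: the three trees}

Fix $p<p_0$ and $\eps\le\eps_0$ with $b>0$. We first find the limit points of the expected opinion, and then show that on the trees $T_I$ the opinion stays close to its expectation.

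Call a vertex \emph{$R$-periodic} if the ball of radius $R$ around it is isomorphic to a ball of radius $R$ in $\TT$. Call it \emph{$R$-regular} if this ball is isomorphic to a ball of radius $R$ in the $3$-regular tree. For $R\ge3$, no vertex is both.

\begin{lem}\label{lem:mean}
Let $o$ be a vertex in one of the trees of Theorems~\ref{thm:main} and~\ref{thm:other}, and let $t_j\to\infty$. Suppose that for some $\phi\in[0,1]$ and all fixed $R\ge3$ and $L>0$,
$$\PP_o(X_{t_j-L}\text{ is $R$-periodic})\to\phi,\qquad\PP_o(X_{t_j-L}\text{ is $R$-regular})\to1-\phi.$$
Then $\bar f_{t_j}(o)\to\mu+\phi b$.
\end{lem}

\begin{proof}
On the $3$-regular tree we have $B_s\equiv0$, because every edge is reversed by an automorphism. Fix $s<L$, and write
$$P_{t_j-s}B_s(o)=\EE_o\big[P_{L-s}B_s(X_{t_j-L})\big].$$
By Lemma~\ref{lem:local}, and since the walk has bounded jump rates, $P_{L-s}B_s(x)$ is determined by the ball of radius $R$ around $x$, up to an error that tends to $0$ as $R\to\infty$. So it is close to $0$ if $x$ is $R$-regular. If $x$ is $R$-periodic, then it is close to the same quantity computed at some vertex of $\TT$. The latter tends to $\sum_k\pi_kB_s^\TT(k)$ as $L\to\infty$, whatever the type of that vertex. Letting $j\to\infty$, then $R\to\infty$ and then $L\to\infty$, we obtain
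$$P_{t_j-s}B_s(o)\to\phi\sum_k\pi_kB_s^\TT(k).$$
The lemma follows from \eqref{eq:mean}, \eqref{eq:dom} and \eqref{eq:b} by dominated convergence.
\end{proof}

\begin{prop}\label{prop:conc}
On every tree $T_I$, we have $\sup_{uv\in E}|\bar f_t(u)-\bar f_t(v)|\to0$, and almost surely $f_t(o)-\bar f_t(o)\to0$ for every vertex $o$.
\end{prop}

\begin{proof}
Let $g\colon V\to[0,1]$ be a function of the depth alone. We first show that
\begin{equation}\label{eq:grad}
\sup_{uv\in E}|P_rg(u)-P_rg(v)|\le Cr^{-1/2}.
\end{equation}
Write $P_r=\EE[K^N]$, where $K:=\mathrm{Id}+\alpha\mathcal L/3$ is stochastic and $N$ is Poisson with mean $3r$. Differentiating the Poisson weights gives
$$\|\alpha\mathcal LP_rg\|_\infty\le\EE|N-3r|/r\le\sqrt{3/r}.$$
Now sum $\mathcal LP_rg$ over the set $S$ of vertices of depth at most $i$. The result is the increment of $P_rg$ from depth $i$ to depth $i+1$, multiplied by the number of edges leaving $S$. That number is at least $|S|/3$, which proves \eqref{eq:grad}.

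Let $s=s(t)$ be as in Proposition~\ref{prop:linear}, and let $r:=t-s\ge t/2$. By the symmetry of $T_I$, the function $g:=\bar f_s$ depends only on the depth. The first assertion therefore follows from \eqref{eq:grad} and Proposition~\ref{prop:linear}.

For the second assertion, let $(m_q)$ be the fragmentation process started at $o$, and consider the bounded martingale
$$N_q:=\langle m_q,P_{r-q}g\rangle,\qquad0\le q\le r.$$
It starts at $P_rg(o)$, and $N_r$ has the law of $M_{s,t}g(o)$. Its paths have finite variation, so its quadratic variation $[N]_r$ is the sum of its squared jumps. When $uv$ rings at time $q$, the squared jump is
$$\alpha^2\big(m_{q-}(u)-m_{q-}(v)\big)^2\big(P_{r-q}g(u)-P_{r-q}g(v)\big)^2\le(Q_{q-}-Q_q)\big(P_{r-q}g(u)-P_{r-q}g(v)\big)^2.$$
Bound the last factor by \eqref{eq:grad} for $q\le r/2$, and by $1$ afterwards. This gives $[N]_r\le C/r+Q_{r/2}$. The Burkholder--Davis--Gundy inequality and \eqref{eq:Q} yield
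$$\EE\big[(N_r-N_0)^4\big]\le C\,\EE\big[[N]_r^2\big]\le Ct^{-2}.$$
Together with Proposition~\ref{prop:linear}, this shows that for every $\eta>0$,
$$\PP\big(|f_t(o)-\bar f_t(o)|>\eta\big)\le C_\eta t^{-2}.$$
Finally, $\partial_t\bar f_t(o)=\alpha\mathcal L\bar f_t(o)+B_t(o)\to0$ by the first assertion and \eqref{eq:dom}. So Lemma~\ref{lem:BC}, applied with $H_k=\{x:|x-\bar f_k(o)|>\eta\}$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Weak consensus follows at once from Proposition~\ref{prop:conc}.

Fix a vertex $o$. There are at most $2^{i+1}$ vertices of depth at most $i$. By \eqref{eq:Q}, the depth of $X_t$ is therefore at least $ct$ with probability tending to $1$, for a small $c>0$. It is at most $3t$ with probability tending to $1$, since the jump rates are at most $3/2$.

Take $t_j:=j!\sqrt{j+1}$. For fixed $R$ and $L$, the depth of $X_{t_j-L}$ lies between $j!+R$ and $(j+1)!-R-1$ with probability tending to $1$. Such a vertex is $R$-periodic if $j$ is even, and $R$-regular if $j$ is odd. By Lemma~\ref{lem:mean},
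$$\bar f_{t_{2k}}(o)\to\mu+b\qquad\text{and}\qquad\bar f_{t_{2k+1}}(o)\to\mu.$$
By Proposition~\ref{prop:conc}, almost surely the same limits hold for $f$ in place of $\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
On $T_\NN$, every vertex of depth greater than $R$ is $R$-periodic. So Lemma~\ref{lem:mean} applies with $\phi=1$ along any sequence of times, and part (a) follows from Proposition~\ref{prop:conc}.

The first statement in (b) is contained in Theorem~\ref{thm:blocked}. By \eqref{eq:Q}, the walk on the joined tree is transient, so it eventually stays in one of the two halves. Let $\phi(o)$ be the probability, starting from $o$, that this half is $T_\NN$. Lemma~\ref{lem:mean} gives $\bar f_t(o)\to\mu+\phi(o)b$.

The probability of ever reaching a given vertex $x$ is at most a constant times $\int_0^\infty P_t(o,x)\,dt$. By \eqref{eq:Q} and dominated convergence, this tends to $0$ as the distance from $o$ to $x$ grows. Thus $\phi$ is close to $1$ deep in $T_\NN$ and close to $0$ deep in $T_\emptyset$. In particular, $\phi(u)\ne\phi(v)$ for some edge $uv$.
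\end{proof}

\section{Open problems and future directions}

\begin{enumerate}
\item Does Theorem~\ref{thm:blocked} hold, with a slower rate of decay, on every infinite connected graph of bounded degree? Our proof needs \eqref{eq:gap} to make the intensity $\rho_t$ decrease. The results of \cite{EPP} suggest a bound of the form $\exp(-c\sqrt t)$.

\item Can strictly weak consensus occur for initial opinions that are exactly uniform? By Theorem~\ref{thm:strong}, it cannot occur on a nonamenable graph when $\theta$ is close to $1$.

\item The law \eqref{eq:nu} depends on the threshold, and the bias that it produces is small. Is $b\neq0$ for a natural asymmetric law, such as the one with density $2x$? How large can the difference between the consensus value and the mean be?

\item Is there a transitive graph on which the opinions converge to a constant other than their mean? The tree $\TT$ has three types of vertices, and our computation of $b$ relies on their different degrees.
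\end{enumerate}

\end{document}
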